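\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\stem}{stem}
\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\Col}{\textup{Col}}
\newcommand{\GCH}{\textup{\textsf{GCH}}}
\newcommand{\CH}{\textup{\textsf{CH}}}
\newcommand{\bL}{\mathbb L}
\newcommand{\bS}{\mathbb S}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bI}{\mathbb I}
\newcommand{\bR}{\mathbb R}

\title{Good Scales, Partial Squares, and the Failure of Weak Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
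Levine and Mildenberger showed that $\square^*_{\aleph_\omega}$, along with a weak form of internal approachability, can fail while $\square_{\aleph_n}$ holds for every $n<\omega$ and every scale on $\aleph_\omega$ is good. We give a short proof of their theorem. Partial squares are added while the large cardinal is still present, and two Namba forcings then complete them to full squares. The scales are good without any forcing for that purpose, and weak square is refuted directly from the square sequences below $\aleph_\omega$. The model also satisfies $\GCH$, which answers a question from their paper.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of a singular cardinal concerns what it inherits from the cardinals below it, and the answer often turns on its cofinality. By Silver's theorem \cite{Silver}, the least counterexample to $\GCH$ is never a singular cardinal of uncountable cofinality. By Magidor's theorem \cite{Magidor}, it can be $\aleph_\omega$.

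Square principles show the same division. Cummings, Foreman, and Magidor produced a model in which every $\square_{\aleph_n}$ holds and $\square_{\aleph_\omega}$ does not \cite{CFM03}, and Krueger produced such a model with no good scale \cite{Krueger}. At a singular strong limit of uncountable cofinality whose scales are all good, Levine showed that weak square does pass up from the smaller cardinals \cite{Levine}. Levine and Mildenberger then proved that good scales have no such effect at $\aleph_\omega$ \cite{LM}. Our purpose is to give a simpler proof of their theorem, which involves the following notion.

\begin{definition}[\cite{LM}]\label{supIA}
For $\tau$ regular, a model $N\prec H(\theta)$ is \emph{sup-internally approachable at $\tau$} if there are countable sets $M_i$ for $i<\omega_1$ such that $\seq{M_i}{i<j}\in M_{j+1}\cap N$ for each $j<\omega_1$, and $\sup_{i<\omega_1}\sup(M_i\cap\tau)=\sup(N\cap\tau)$.
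\end{definition}

\begin{theorem}\label{main}
Suppose that $\kappa$ is $\kappa^{+\omega+1}$-supercompact and that $\GCH$ holds from $\kappa$ upwards. Then there is a forcing extension in which:
\begin{enumerate}
\item $\GCH$ holds, so $\aleph_\omega$ is a strong limit;
\item every scale on $\aleph_\omega$ is good;
\item $\square_{\aleph_n}$ holds for every $n<\omega$;
\item $\square^*_{\aleph_\omega}$ fails, and moreover $\aleph_{\omega+1}\cap\cof(\omega_1)\notin I[\aleph_{\omega+1}]$;
\item stationarily many $N\prec H(\aleph_{\omega+1})$ of size $\aleph_1$ satisfy $\cf(\sup(N\cap\aleph_{\omega+1}))=\omega_1$ and fail to be sup-internally approachable at $\aleph_{\omega+1}$.
\end{enumerate}
\end{theorem}

This is the ground model of \cite{LM}. The statement there mentions only the supercompactness, and the proof adopts $\GCH$ from $\kappa$ upwards as a harmless convention \cite[Section 3.1]{LM}. We keep that convention and assume nothing further. The conclusion adds the failure of approachability and full $\GCH$. Whether one can have $\CH$ is asked at the end of \cite{LM}.

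The original proof iterates Namba forcing with revised countable support, and afterwards forces both the squares and a good scale. It relies on semiproperness, an approximation theorem for Namba forcing, the specialization of a tree, a theorem of Fuchs and Rinot, and two separate liftings of an embedding. We use none of these, apart from one lifting through an Easton iteration. Three observations make this possible.

First, the squares can be forced at the beginning, as long as they are allowed to omit points of certain cofinalities below $\kappa$. The omissions make the master condition trivial, and they are repaired once those cofinalities have been changed to $\omega$. Second, after this change there is only one cofinality left at which a scale might be bad, and the exact upper bound added by Namba forcing takes care of it. Third, we can arrange that each value of this exact upper bound is the least element of the square club attached to the next value. This alone rules out approachability.

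The rest of this section reviews the background. Section~\ref{tools} develops the three tools we need, and Section~\ref{proof} assembles them. The sources of the ideas are discussed at the end. Our general references are \cite{Jech} and, for iterated forcing and lifting, \cite{Cummings}.

\subsection{Basic Combinatorial Notions}

For ordinal-valued functions on $\omega$, we write $g<h$ if $g(n)<h(n)$ for all $n$, and $g<^*h$ if this holds for almost all $n$, that is, all but finitely many. Let $\seq{\mu_n}{n<\omega}$ be an increasing sequence of regular cardinals with supremum $\mu$. A \emph{scale} on $\prod_n\mu_n$ is a $<^*$-increasing and $<^*$-cofinal sequence of length $\mu^+$. If $2^\mu=\mu^+$, one can be built by recursion.

Let $\vec f=\seq{f_\beta}{\beta<\alpha}$ be $<^*$-increasing, where $\alpha$ is a limit ordinal. A function $h$ is an \emph{exact upper bound} (\emph{eub}) of $\vec f$ if $f_\beta<^*h$ for all $\beta<\alpha$, and every $g<^*h$ satisfies $g<^*f_\beta$ for some $\beta<\alpha$. Finite changes to an eub are harmless. The point $\alpha$ is \emph{good} if there is an unbounded $A\subseteq\alpha$ such that $\seq{f_\beta(n)}{\beta\in A}$ is strictly increasing for almost all $n$. We can always thin $A$ to order type $\cf\alpha$, and a good point stays good in outer models. A scale is \emph{good} if all points of uncountable cofinality in some club are good.

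The next two facts are due to Shelah \cite{Shelah94}.

\begin{fact}\label{sandwich}
Let $\vec f=\seq{f_\beta}{\beta<\alpha}$ be as above.
\begin{enumerate}
\item If $\alpha$ is good and $\cf\alpha>\omega$, then $\vec f$ has an eub whose values all have cofinality $\cf\alpha$.
\item Suppose that $h$ is an eub of $\vec f$, that $\rho>\omega$ is regular, and that $\seq{h_\xi(n)}{\xi<\rho}$ is increasing and cofinal in $h(n)$ for each $n$. Then $\cf\alpha=\rho$ and $\alpha$ is good. In fact, for each unbounded $A\subseteq\alpha$ there are $m<\omega$ and increasing sequences $\seq{\xi_i}{i<\rho}$ cofinal in $\rho$ and $\seq{\beta_i}{i<\rho}$ cofinal in $A$ such that
\[
h_{\xi_i}(n)<f_{\beta_i}(n)<h_{\xi_{i+1}}(n)\qquad\text{for all }i<\rho\text{ and }n\ge m.
\]
\end{enumerate}
\end{fact}

\begin{proof}
For (1), let $A$ witness goodness and put $h(n)=\sup_{\beta\in A}f_\beta(n)$ for large $n$. For (2), each $h_\xi$ is $<^*$-below some $f_\beta$ by exactness, and each $f_\beta$ is $<^*$-below some $h_\xi$ because $\rho>\omega$. So $\cf\alpha=\rho$, and we can recursively choose increasing sequences with $\beta_i\in A$ and $h_{\xi_i}<^*f_{\beta_i}<^*h_{\xi_{i+1}}$. Now keep $\rho$ many $i$ for which these inequalities hold from the same $m$ onwards, and renumber.
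\end{proof}

\begin{fact}\label{eubs}
Let $\vec f=\seq{f_\beta}{\beta<\alpha}$ be $<^*$-increasing with $\rho=\cf\alpha>2^{\aleph_0}$. Then $\vec f$ has an eub $h$, and:
\begin{enumerate}
\item $\cf h(n)\le\rho$ for almost all $n$;
\item if $\mu^{\aleph_0}<\rho$, then $\cf h(n)>\mu$ for almost all $n$;
\item if $\mu^{\aleph_0}<\rho$ for every $\mu<\rho$, then $\alpha$ is good.
\end{enumerate}
\end{fact}

\begin{proof}
For the existence of $h$, see \cite[Chapter 24]{Jech}. Suppose that $\cf h(n)>\rho$ on an infinite set $a$, and let $A$ be cofinal in $\alpha$ of size $\rho$. For $n\in a$, the ordinal $\sup\{f_\beta(n):\beta\in A,\ f_\beta(n)<h(n)\}$ is below $h(n)$. No $f_\beta$ eventually exceeds these ordinals on $a$, which contradicts exactness.

Next suppose that $\mu^{\aleph_0}<\rho$ and $\cf h(n)\le\mu$ on an infinite set $a$. Then $\prod_{n\in a}h(n)$ has a pointwise cofinal subset of size less than $\rho$. A single $f_\beta$ eventually dominates all of its members on $a$, which contradicts $f_\beta<^*h$.

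Under the hypothesis of (3), items (1) and (2) give $\cf h(n)=\rho$ for almost all $n$, so Fact~\ref{sandwich} applies.
\end{proof}

A \emph{$\square^*_\mu$-sequence} assigns to each limit $\gamma<\mu^+$ a nonempty family $\mathcal C_\gamma$ of at most $\mu$ clubs in $\gamma$, each of order type at most $\mu$, so that $C\cap\beta\in\mathcal C_\beta$ whenever $C\in\mathcal C_\gamma$ and $\beta<\gamma$ is a limit point of $C$. It is a \emph{$\square_\mu$-sequence} if each $\mathcal C_\gamma$ has a single member $C_\gamma$.

Let $\mu$ be singular, and let $\vec a=\seq{a_\eta}{\eta<\mu^+}$ be a sequence in $[\mu^+]^{<\mu}$. A point $\alpha$ is \emph{approachable} with respect to $\vec a$ if there is an unbounded $A\subseteq\alpha$ of order type $\cf\alpha$ whose proper initial segments all lie in $\{a_\eta:\eta<\alpha\}$. A set belongs to $I[\mu^+]$ if, for some $\vec a$, all but nonstationarily many of its points are approachable.

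\subsection{The Namba Forcing}

Let $P_{\omega_2}(\theta)$ be the set of subsets of $\theta$ of size at most $\aleph_1$, where $\theta\ge\omega_2$ is regular. We use three standard properties of its nonstationary ideal \cite[Chapter 8]{Jech}. It is closed under unions of $\aleph_1$ sets. Every choice function on a stationary set is constant on a stationary subset (Fodor's Lemma). Finally, if $D\subseteq\theta\cap\cof(\omega_1)$ is stationary in $\theta$, then $\{x:\sup x\in D\}$ is stationary in $P_{\omega_2}(\theta)$.

\begin{definition}
Let $\vec\theta=\seq{\theta_n}{n<\omega}$ be a nondecreasing sequence of regular cardinals with $\theta_0\ge\omega_2$. A condition in $\bL(\vec\theta)$ is a tree $p$ of finite sequences $t$, with $t(n)\in P_{\omega_2}(\theta_n)$ for $n<|t|$, that has a node $\stem(p)$ such that:
\begin{enumerate}
\item every node of $p$ is comparable with $\stem(p)$;
\item for each $t\in p$ extending $\stem(p)$, the successor set $\{x:t^\frown\langle x\rangle\in p\}$ is stationary in $P_{\omega_2}(\theta_{|t|})$.
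\end{enumerate}
The order is inclusion. We write $q\le_0p$ if $q\le p$ and the stems agree, and $p_t$ for the tree of nodes of $p$ comparable with $t$. The stems in a generic filter form the \emph{generic sequence} $\seq{x_n}{n<\omega}$.
\end{definition}

There are two basic ways to obtain $q\le_0p$. To \emph{prune} $p$, we choose a stationary subset of each successor set, and keep the nodes reached from the stem through the chosen sets. In a \emph{fusion}, at step $k<\omega$ we replace $p_t$ by a $\le_0$-extension for each $t$ of length $|\stem(p)|+k$ in the current tree $p$. The intersection of the resulting trees is a condition, since each successor set changes only finitely often.

\begin{lemma}\label{namba}
Assume $\CH$ and let $\theta=\sup_n\theta_n$. Then $\bL(\vec\theta)$ adds no functions from $\omega$ to $\omega_1$, so it preserves $\omega_1$ and $\CH$. It forces $|\theta|=\aleph_1$, and it gives cofinality $\omega$ to every regular $\rho$ with $\omega_2\le\rho\le\theta$.
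\end{lemma}

\begin{proof}
By density $\theta=\bigcup_nx_n$. Each $x_n$ is a ground model set of size at most $\aleph_1$, so $x_n\cap\rho$ is bounded in $\rho$. This proves the last sentence.

Next we show that if $\dot\eta$ names a countable ordinal, then every $p$ has a $\le_0$-extension deciding it. Call a node $t$ extending $\stem(p)$ \emph{settled} if some $q\le_0p_t$ decides $\dot\eta$. If stationarily many successors of $t$ are settled, then stationarily many are settled with the same value, and the union of their witnesses shows that $t$ is settled. So if the stem were not settled, we could prune $p$ to a condition with no settled nodes. This is absurd, since the stem of any extension deciding $\dot\eta$ is settled.

Now let $p$ force $\dot r:\omega\to\omega_1$, and put $\ell=|\stem(p)|$. After a fusion, we may assume that for each $t\in p$ with $|t|\ge\ell$, the condition $p_t$ forces $\dot r(|t|-\ell)$ to be some ordinal $c(t)$. For $r:\omega\to\omega_1$, consider the following game, which starts at a node of $p$ extending the stem. In each round Player I names a nonstationary set, and Player II moves to an immediate successor in $p$ whose last entry is outside that set. Player II wins if $c(t)=r(|t|-\ell)$ for every node $t$ visited, including the first. The game is closed for Player II, hence determined.

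Suppose that for every $r$, Player I has a winning strategy $\sigma_r$ from the stem. By $\CH$ there are only $\aleph_1$ such $r$, so Player II can build a branch by avoiding, in each round, the sets prescribed by all the $\sigma_r$. The values of $c$ along this branch form a function $r$, and the branch defeats $\sigma_r$.

Hence for some $r$, Player II wins from the stem. A node from which she wins has stationarily many successors from which she wins, as otherwise Player I could forbid them all. Pruning to these nodes gives a condition that forces $\dot r=r$.
\end{proof}

\section{Three Technical Ideas for the Proof}\label{tools}

For any infinite cardinal $\delta$, we abbreviate $\delta^{+n+2}$ by $\delta_n$.

\subsection{Squares as an Obstacle to Approachability}\label{obstacle}

This subsection involves no forcing. Assume that $\aleph_\omega$ is a strong limit. Fix a scale $\vec f$ on $\prod_n\aleph_{n+2}$ and, for each $n$, a $\square_{\aleph_{n+2}}$-sequence $\langle C^n_\gamma\rangle$.

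\begin{definition}
A point $\alpha<\aleph_{\omega+1}$ is \emph{self-coding} if $\vec f\rest\alpha$ has an eub $h\in\prod_n\aleph_{n+2}$ such that for all $n$,
\[
\cf h(n)=\omega_1\qquad\text{and}\qquad \min C^n_{h(n+1)}=h(n).
\]
\end{definition}

By Fact~\ref{sandwich}, such a point is good and has cofinality $\omega_1$. The idea of the next lemma is that countably many $f_\beta$ with $\beta<\alpha$ already suffice to compute $h$.

\begin{lemma}\label{coding}
There is a function $\Phi:[\aleph_{\omega+1}]^{<\aleph_\omega}\to\aleph_{\omega+1}$ with the following property. If $\alpha$ is self-coding and $A\subseteq\alpha$ is unbounded, then there is a countable $B\subseteq A$ such that $\Phi(z)\ge\alpha$ whenever $B\subseteq z$.
\end{lemma}

\begin{proof}
For countable $B\subseteq\aleph_{\omega+1}$, let $g_B(n)=\sup_{\beta\in B}f_\beta(n)$. Let $u_B(n)=\min C^n_{g_B(n+1)}$ if this is defined and less than $\aleph_{n+2}$, and let $u_B(n)=0$ otherwise. A set $z$ of size less than $\aleph_\omega$ has fewer than $\aleph_\omega$ subsets. So we can let $\Phi(z)$ be the least $\gamma$ such that $u_B<^*f_\gamma$ for all countable $B\subseteq z$.

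Let $h$ witness that $\alpha$ is self-coding. Choose increasing continuous sequences $\seq{h_\xi(n)}{\xi<\omega_1}$ cofinal in $h(n)$, so that each $h_\xi(n+1)$ is a limit point of $C^n_{h(n+1)}$. Apply Fact~\ref{sandwich}(2) to $A$, and put $B=\{\beta_i:i<\omega\}$ and $\xi=\sup_{i<\omega}\xi_i$. By continuity, $g_B(n)=h_\xi(n)$ for $n\ge m$. For such $n$, coherence shows that $C^n_{g_B(n+1)}$ is an initial segment of $C^n_{h(n+1)}$, so $u_B(n)=h(n)$. Since $h$ bounds $\vec f\rest\alpha$, any $\gamma$ with $u_B<^*f_\gamma$ is at least $\alpha$.
\end{proof}

\begin{proposition}\label{failure}
If the set $S$ of self-coding points is stationary, then clauses \textup{(4)} and \textup{(5)} of Theorem~\ref{main} hold.
\end{proposition}

\begin{proof}
Let $\seq{\mathcal C_\gamma}{\gamma<\aleph_{\omega+1}\text{ limit}}$ be a $\square^*_{\aleph_\omega}$-sequence. Choose $\alpha\in S$ such that $\Phi(C)<\alpha$ whenever $\gamma<\alpha$, $C\in\mathcal C_\gamma$ and $|C|<\aleph_\omega$. Take $A\in\mathcal C_\alpha$. Its order type has cofinality $\omega_1$, so it is less than $\aleph_\omega$. The set $B$ from Lemma~\ref{coding} is contained in $A\cap\gamma\in\mathcal C_\gamma$ for some limit point $\gamma<\alpha$ of $A$. Then $\Phi(A\cap\gamma)\ge\alpha$, a contradiction.

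In the same way, given $\seq{a_\eta}{\eta<\aleph_{\omega+1}}$, no $\alpha\in S$ that is closed under $\eta\mapsto\Phi(a_\eta)$ is approachable. Thus $S\notin I[\aleph_{\omega+1}]$.

For (5), fix any expansion of $(H(\aleph_{\omega+1}),\in,\Phi)$ in a countable language, with Skolem functions. Choose $\alpha\in S$ whose Skolem hull contains no ordinal $\ge\alpha$. Let $N$ be the hull of $\omega_1$ together with a cofinal subset of $\alpha$ of size $\aleph_1$. Then $|N|=\aleph_1$, and $N\cap\aleph_{\omega+1}$ is a cofinal subset of $\alpha$. Suppose that $\seq{M_i}{i<\omega_1}$ is as in Definition~\ref{supIA}. Each $z_j=\bigcup_{i<j}M_i\cap\aleph_{\omega+1}$ is a countable element of $N$, so $z_j\subseteq\alpha$ and $\Phi(z_j)<\alpha$. But $A=\bigcup_{j<\omega_1}z_j$ is unbounded in $\alpha$, and each countable subset of $A$ is contained in some $z_j$. This contradicts Lemma~\ref{coding}.
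\end{proof}

\subsection{An Exact Upper Bound from the Namba Forcing}

\begin{lemma}\label{bounding}
Let $\delta$ be inaccessible in $V$. Let $T\in\bL(\seq{\delta_n}{n<\omega})$ be such that $\cf(\sup t(n))=\omega_1$ for all $t\in T$ and $n<|t|$. Let $\seq{x_n}{n<\omega}$ be generic below $T$, and put $b(n)=\sup x_n$. If $W$ is an outer model of the generic extension with $\omega_1^W=\omega_1^V$, then:
\begin{enumerate}
\item $g<^*b$ for every $g\in(\prod_n\delta_n)^V$;
\item for every $u<b$ in $W$ there is $g\in(\prod_n\delta_n)^V$ with $u<g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), prune any condition by keeping, at nodes of length $n$ extending the stem, only the successors that contain $g(n)+1$.

For (2), fix in $V$ an increasing cofinal sequence $\seq{\beta[\xi]}{\xi<\omega_1}$ in each $\beta<\delta^{+\omega}$ of cofinality $\omega_1$. Any $u<b$ in $W$ is below $n\mapsto b(n)[\xi]$ for some $\xi<\omega_1$. So it suffices to fix $\xi$ and $p\le T$, and to find an extension of $p$ that bounds this function by one in $V$.

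Let $t\in p$ be a node of length $n$ extending the stem. Each $x$ in its successor set has an element above $(\sup x)[\xi]$. By Fodor's Lemma, a single $\gamma_t<\delta_n$ serves for stationarily many $x$. Prune $p$ accordingly. Since $\delta_k^{\aleph_1}=\delta_k$ for all $k$, there are fewer than $\delta_n$ nodes of length $n$, so $g(n)=\sup_{|t|=n}\gamma_t<\delta_n$. The pruned condition forces $b(n)[\xi]<g(n)$ for $n\ge|\stem(p)|$. For smaller $n$, let $g(n)$ be the value of $b(n)$ given by the stem.
\end{proof}

\subsection{A Poset for Adding Partial Squares}

\begin{definition}
Let $\delta\le\mu$ be uncountable cardinals. A limit ordinal is \emph{$\delta$-exempt} if its cofinality is less than $\delta$ and is the double successor of an infinite cardinal. A condition in $\bS(\mu,\delta)$ is a sequence $\seq{C_\gamma}{\gamma\le\gamma^*}$, whose \emph{top} $\gamma^*$ is below $\mu^+$, such that for each $\gamma\le\gamma^*$:
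\begin{enumerate}
\item either $C_\gamma=\emptyset$, or $\gamma$ is a limit and $C_\gamma$ is a club in $\gamma$ of order type at most $\mu$;
\item if $\gamma$ is a limit ordinal that is not $\delta$-exempt, then $C_\gamma\ne\emptyset$;
\item $C_\beta=C_\gamma\cap\beta$ for each limit point $\beta<\gamma$ of $C_\gamma$.
\end{enumerate}
The order is end-extension. Let $\bQ_\delta$ be the full support product $\prod_{n<\omega}\bS(\delta_n,\delta)$.
\end{definition}

No ordinal is $\aleph_1$-exempt, so $\bS(\aleph_1,\aleph_1)$ is Jensen's poset for adding $\square_{\aleph_1}$.

Recall that a poset is \emph{$(\mu+1)$-strategically closed} if Even has a strategy for always being able to move when two players build a descending sequence $\seq{p_\xi}{\xi\le\mu}$. Here $p_0$ is trivial, Odd moves at odd stages, and Even moves at the remaining ones. Such a poset adds no $\mu$-sequences of ordinals.

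\begin{lemma}\label{strategy}
The poset $\bS(\mu,\delta)$ has size at most $2^\mu$ and is $(\mu+1)$-strategically closed. Every condition has extensions with arbitrarily large top below $\mu^+$.
\end{lemma}

\begin{proof}
The size is clear. Write $\gamma_\xi$ for the top of the move at stage $\xi$. At a successor stage, Even appends one more entry $\emptyset$. At a limit stage $\xi$, she takes the union of the previous moves and appends the club $\{\gamma_\eta:0<\eta<\xi\}$ at $\gamma_\xi=\sup_{\eta<\xi}\gamma_\eta$. The limit points of this club are the $\gamma_\eta$ for limit $\eta<\xi$, so it coheres with her earlier moves. For later use, note that she may also add one fixed ordinal $i<\gamma_1$ to all of her clubs, and then $i$ is their minimum.

We show by induction on $\gamma<\mu^+$ that every condition has an extension with top at least $\gamma$. At a successor, append $\emptyset$. At a limit, run the game for $\cf\gamma$ stages, with Odd pushing the tops past the terms of a cofinal sequence in $\gamma$.
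\end{proof}

\begin{lemma}\label{product}
Let $\kappa$ be inaccessible, let $\lambda=\kappa^{+\omega}$, and assume $\GCH$ from $\kappa$ upwards. Then $\bQ_\kappa$ has size $\lambda^+$, adds no $\kappa_0$-sequences, and preserves cofinalities and $\GCH$ from $\kappa$ upwards. If $\seq{C^n_\gamma}{\gamma<\kappa_{n+1}}$ is the sequence added by coordinate $n$, then for each $i<\kappa_n$ the set
\[
E_{n,i}=\{\beta<\kappa_{n+1}:\cf\beta=\omega_1\text{ and }\min C^n_\beta=i\}
\]
is stationary in $\kappa_{n+1}$.
\end{lemma}

\begin{proof}
The size is $\lambda^{\aleph_0}=\lambda^+$. The coordinates from $n$ onwards form a $(\kappa_n+1)$-strategically closed poset, and those below $n$ form a poset of size at most $\kappa_n$. So every new $\kappa_n$-sequence of ordinals is added by the coordinates below $n$. It follows that no regular cardinal above $\kappa_n$ acquires cofinality at most $\kappa_n$, and that $2^{\kappa_n}=\kappa_{n+1}$ still holds. Hence $\lambda^+$ is preserved and $2^\lambda=\lambda^{\aleph_0}=\lambda^+$. Larger cardinals are unaffected because of the size of the poset.

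Let $\dot D$ name a club in $\kappa_{n+1}$. Starting from any condition, we may assume that the top in coordinate $n$ exceeds $i$. Run the game coordinatewise for $\omega_1$ stages, with Even adding $i$ to her clubs in coordinate $n$. At each of his turns, Odd forces into $\dot D$ an ordinal above the current top of that coordinate, and then raises the top past it. The move at stage $\omega_1$ forces its top in coordinate $n$ into $\dot D\cap E_{n,i}$.
\end{proof}

\section{Proving the Main Theorem}\label{proof}

Let $\kappa$ be as in Theorem~\ref{main}, put $\lambda=\kappa^{+\omega}$, and fix in $V$ a scale $\vec f=\seq{f_\alpha}{\alpha<\lambda^+}$ on $\prod_n\kappa_n$. We use this one scale throughout.

\subsection{Defining the Iteration}

Let $\iota$ be the least inaccessible cardinal, and let $V_0$ be an extension of $V$ by $\Col(\omega,{<}\iota)$. This forcing is small, so $\kappa$ is still $\lambda^+$-supercompact, $\GCH$ still holds from $\kappa$ upwards, and $\vec f$ is still a scale. Moreover, $\CH$ holds in $V_0$. The points of cofinality $\omega_1$ in $V_0$ had cofinality $\iota$ in $V$, so they are good by Fact~\ref{eubs}(3).

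In $V_0$, let $\bI$ be the Easton support iteration of length $\kappa$ that forces with $\bQ_\delta$ at each Mahlo cardinal $\delta<\kappa$ and is trivial elsewhere. We use the standard properties of such iterations \cite[Section 7]{Cummings}. The poset $\bI$ has size $\kappa$ and keeps $\kappa$ inaccessible. Also, $\bI$ is $(\omega_1+1)$-strategically closed, and the part of such an iteration above a stage $\delta$ is $(\mu+1)$-strategically closed for each cardinal $\mu$ below the next Mahlo cardinal.

Let $G*K$ be $\bI*\dot\bQ_\kappa$-generic over $V_0$, and let $V_1=V_0[G*K]$. No $\omega_1$-sequences have been added to $V_0$. Hence in $V_1$, $\CH$ holds and $\vec f$ is a scale that is good at every point of cofinality $\omega_1$. Lemma~\ref{product} applies in $V_0[G]$, and we take $C^n_\gamma$ and $\vec E=\seq{E_{n,i}}{n<\omega,\ i<\kappa_n}$ from there.

\subsection{The Lifting Argument}

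Work in $V_1$. A \emph{pattern} is a pair $(\delta,\vec D)$ such that $\delta<\kappa$ is inaccessible, $2^{\delta^{+\omega}}=\delta^{+\omega+1}$, and $\vec D=\seq{D_{n,i}}{n<\omega,\ i<\delta_n}$, where each $D_{n,i}$ is a stationary subset of $\delta_{n+1}\cap\cof(\omega_1)$. A point $\alpha<\lambda^+$ \emph{realizes} the pattern if there is a strictly increasing map $\pi:\delta^{+\omega}\to\lambda$, continuous at points of cofinality $\omega_1$, such that:
\begin{enumerate}
\item[(a)] $\pi[\delta_n]\subseteq\kappa_n$ and $\pi[D_{n,i}]\subseteq E_{n,\pi(i)}$ for all $n<\omega$ and $i<\delta_n$;
\item[(b)] the function $n\mapsto\sup\pi[\delta_n]$ is an eub of $\vec f\rest\alpha$.
\end{enumerate}

\begin{lemma}\label{reflection}
In $V_1$, some pattern is realized by stationarily many $\alpha<\lambda^+$.
\end{lemma}

\begin{proof}
Let $j:V_0\to M$ witness that $\kappa$ is $\lambda^+$-supercompact. Then $j(\bI)=\bI*\dot\bQ_\kappa*\dot\bR$, where $\bR$ is $(\lambda^++1)$-strategically closed in $M[G*K]$. Force with $\bR$ over $V_1$ to get $G'$, and lift to $j:V_0[G]\to M'=M[G*K*G']$.

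Since $|\bQ_\kappa|=\lambda^+$ and $j\rest\lambda^+\in M$, we have $j[K]\in M'$. For each $n$, the union $\bigcup_{q\in K}j(q(n))$ is a sequence of length $\sup j[\kappa_{n+1}]$, and this ordinal is below $j(\kappa_{n+1})$. In $M'$ it has cofinality $\kappa_{n+1}$, so it is $j(\kappa)$-exempt. We therefore obtain a condition by appending $\emptyset$. Doing this for all $n$ gives a lower bound for $j[K]$ in $j(\bQ_\kappa)$. Force below it to get $K'$, and lift to $j:V_1\to M_1=M'[K']$.

The models $V_1$ and $M[G*K]$ have the same subsets of $\lambda^+$, since $M$ is closed under $\lambda^+$-sequences and the forcing has size $\lambda^+$. Neither $G'$ nor $K'$ adds such subsets to $M[G*K]$. So $V_1$ and $M_1$ have the same subsets of $\lambda^+$. In particular, $(\kappa,\vec E)$ is a pattern in the sense of $M_1$, and the two models agree on $\prod_n\kappa_n$.

We claim that $\alpha^*=\sup j[\lambda^+]$ realizes this pattern in $M_1$, by way of $\pi=j\rest\lambda$. This map is continuous at points of cofinality $\omega_1$, and (a) holds by elementarity. For (b), the functions $j(\vec f)_{j(\beta)}=\pi\circ f_\beta$ for $\beta<\lambda^+$ are cofinal in $j(\vec f)\rest\alpha^*$, and they lie below $n\mapsto\sup\pi[\kappa_n]$. Any function in $M_1$ below the latter is below $\pi\circ g$ for some $g\in\prod_n\kappa_n$, and $g<^*f_\beta$ for some $\beta$. This proves the claim.

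Since $\alpha^*\in j(C)$ for every club $C\subseteq\lambda^+$ in $V_1$, stationarily many points realize some pattern in $V_1$. There are only $\kappa$ patterns, so one of them is realized stationarily often.
\end{proof}

Fix such a pattern $(\delta,\vec D)$, let $S$ be the set of points realizing it, and put $\nu=\delta^{+\omega+1}$. From now on, $\delta_n$, $\nu$, $\kappa^+$, $\kappa_n$ and $\lambda^+$ denote the ordinals computed in $V_1$.

\subsection{The Target Model and Its Squares}

In $V_1$, let $T$ consist of the finite sequences $t$ with $t(n)\in P_{\omega_2}(\delta_n)$ such that, wherever these terms are defined,
\[
\cf(\sup t(0))=\omega_1\qquad\text{and}\qquad \sup t(n+1)\in D_{n,\,\sup t(n)}.
\]
Each $D_{n,i}$ is stationary, so $T$ is a condition in $\bL(\seq{\delta_n}{n<\omega})$ with empty stem. We finish the construction in three steps.
\begin{enumerate}
\item Force over $V_1$ with $\bL(\seq{\delta_n}{n<\omega})$ below $T$ to get $V_2$. Let $\seq{x_n}{n<\omega}$ be the generic sequence and put $b(n)=\sup x_n$.
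\item Force over $V_2$ with $\bL(\langle\kappa,\kappa,\dots\rangle)$ to get $V_3$.
\item Force over $V_3$ with $\Col(\omega_1,\kappa^+)$, and then with $\bS(\aleph_1,\aleph_1)$, to get $W$.
\end{enumerate}

\begin{proposition}\label{basic}
The following hold in $W$.
\begin{enumerate}
\item $\omega_1=\omega_1^{V_1}$, $\kappa_n=\aleph_{n+2}$ for all $n$, $\lambda^+=\aleph_{\omega+1}$, and $\GCH$ holds.
\item $\vec f$ is a scale on $\prod_n\kappa_n$, and $S$ is stationary.
\item If $\rho$ is regular in $V_1$, $\omega_1<\rho\le\kappa$ and $\rho\ne\nu$, then $\cf\rho=\omega$.
\item $\square_{\aleph_n}$ holds for all $n$. Moreover, the nonempty sets $C^n_\gamma$ belong to a $\square_{\aleph_{n+2}}$-sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{namba}, both Namba forcings preserve $\omega_1$ and $\CH$, and so do the posets in the third step. The first Namba forcing has size at most $2^{\delta^{+\omega}}=\nu$, and the second has size at most $2^\kappa=\kappa^+$. In $V_3$ we have $\CH$ and $|\kappa|=\aleph_1$, so the collapse has size $|\kappa^+|$. After the collapse, therefore, $\kappa_n=\aleph_{n+2}$ and $\GCH$ holds. The last poset has size $\aleph_2$ and adds no $\omega_1$-sequences, so it preserves cofinalities and $\GCH$. This proves (1). Item (2) holds because each of the four posets has size at most $\kappa_0$.

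For (3), if $\rho<\delta^{+\omega}$, apply Lemma~\ref{namba} to the first step. If $\nu<\rho\le\kappa$, then $\rho$ is still regular in $V_2$, and we apply the lemma to the second step.

For (4), $\square_{\aleph_0}$ is trivial and $\square_{\aleph_1}$ was forced last. Suppose that $\gamma<\kappa_{n+1}$ is a limit ordinal with $C^n_\gamma=\emptyset$. Then its cofinality in $V_1$ is a double successor below $\kappa$, and so it is neither $\omega_1$ nor $\nu$. By (3), $\gamma$ has cofinality $\omega$ in $W$. Replace $C^n_\gamma$ by a cofinal set of order type $\omega$. Such a set has no limit points below $\gamma$, and $\gamma$ is not a limit point of any of the original clubs. So the result is a $\square_{\kappa_n}$-sequence.
\end{proof}

\subsection{Goodness of the Scales}

The next lemma transfers the eub $b$ to the points of $\vec f$.

\begin{lemma}\label{transfer}
Suppose that the following hold in $V_1$:
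\begin{itemize}
\item $h^*$ is an eub of $\vec f\rest\alpha$;
\item $a\subseteq\omega$, and $k:a\to\omega$ is finite-to-one;
\item for $n\in a$, the map $e_n:\delta_{k(n)}\to h^*(n)$ is increasing, cofinal, and continuous at points of cofinality $\omega_1$;
\item for $n\notin a$, the map $e_n:\nu\to h^*(n)$ is increasing and cofinal.
\end{itemize}
Put $h(n)=e_n(b(k(n)))$ for $n\in a$, and $h(n)=h^*(n)$ for $n\notin a$. Then in $W$, the function $h$ is an eub of $\vec f\rest\alpha$ whose values all have cofinality $\omega_1$.
\end{lemma}

\begin{proof}
In $V_1$ there is a scale of length $\nu$ on $\prod_n\delta_n$. By Lemma~\ref{bounding}, $b$ is an eub of it in $W$. So $\cf^W\nu=\omega_1$ by Fact~\ref{sandwich}(2), and all values of $h$ have cofinality $\omega_1$.

Let $\beta<\alpha$. Since $f_\beta<^*h^*$ and $k$ is finite-to-one, there is $g\in(\prod_n\delta_n)^{V_1}$ with $f_\beta(n)<e_n(g(k(n)))$ for almost all $n\in a$. As $g<^*b$, we get $f_\beta<^*h$.

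Now let $u<h$ in $W$. By continuity, and since $k$ is finite-to-one, there is $v<b$ with $u(n)<e_n(v(k(n)))$ for all $n\in a$. Lemma~\ref{bounding} gives $g\in(\prod_n\delta_n)^{V_1}$ above $v$. Since $\cf^W\nu>\omega$, there is also $\zeta<\nu$ with $u(n)<e_n(\zeta)$ for all $n\notin a$. Together $g$ and $\zeta$ define a function $u'\in V_1$ with $u<u'<h^*$. Hence $u<^*f_\beta$ for some $\beta<\alpha$.
\end{proof}

\begin{proposition}\label{good}
In $W$, every scale on $\aleph_\omega$ is good.
\end{proposition}

\begin{proof}
We first show that every $\alpha<\lambda^+$ of uncountable cofinality in $W$ is good for $\vec f$. By Proposition~\ref{basic}(3), its cofinality $\rho$ in $V_1$ is $\omega_1$, or $\nu$, or $\kappa^{+m}$ for some $m\ge1$. In the first case we already know that $\alpha$ is good in $V_1$. In the third case it is good in $V_1$ by Fact~\ref{eubs}(3).

Suppose that $\rho=\nu$, and take an eub $h^*$ of $\vec f\rest\alpha$ in $V_1$. There $\delta_m^{\aleph_0}=\delta_m<\nu$ for all $m$. By Fact~\ref{eubs}, after a finite change, each $\cf h^*(n)$ is either $\nu$ or some $\delta_m$, and each $\delta_m$ occurs only finitely often. So Lemma~\ref{transfer} applies, and $\alpha$ is good in $W$ by Fact~\ref{sandwich}(2).

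Now let $\vec g$ be any scale on $\aleph_\omega$ in $W$. After discarding at most two coordinates, it lives on $\prod_{n\in a}\kappa_n$ for some infinite $a\subseteq\omega$. Restricting the functions of $\vec f$ to $a$ gives another scale on this product, which is good at all points of uncountable cofinality. For club many $\alpha$, the initial segments of length $\alpha$ of these two scales are cofinal in each other, and so they have the same eubs. By Fact~\ref{sandwich}, each such $\alpha$ of uncountable cofinality is good for $\vec g$.
\end{proof}

\subsection{Failure of Weak Square}

In $W$, we apply Section~\ref{obstacle} to $\vec f$ and the square sequences from Proposition~\ref{basic}(4). Let $\alpha\in S$, with witness $\pi$. Apply Lemma~\ref{transfer} with $a=\omega$, $k(n)=n$ and $e_n=\pi\rest\delta_n$. It shows that $h=\pi\circ b$ is an eub of $\vec f\rest\alpha$ whose values have cofinality $\omega_1$. The choice of $T$ gives $b(n+1)\in D_{n,b(n)}$. By (a), we have $h\in\prod_n\kappa_n$ and $h(n+1)\in E_{n,h(n)}$, which means that
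\[
\min C^n_{h(n+1)}=h(n)\qquad\text{for all }n<\omega.
\]
So every point of the stationary set $S$ is self-coding, and Proposition~\ref{failure} gives clauses (4) and (5). The other clauses are in Propositions~\ref{basic} and~\ref{good}. This completes the proof of Theorem~\ref{main}. \qed

\subsection*{Comments on the Literature}

The closest earlier work is \cite{LM}. From it we take the idea of making points good by a Laver-style Namba forcing that splits stationarily on cofinality $\omega_1$. Lemma~\ref{bounding} is a version of the bounding lemma proved there, which in turn builds on Cummings and Magidor \cite{CM}. The approximation theorem of \cite{LM} also works by recovering the Namba generic from a countable piece of a cofinal sequence. Here that coding is written into the single condition $T$.

Jakob and Levine \cite{JL} obtained good non-approachable points under $\GCH$ from infinitely many supercompact cardinals, as well as a model in which all scales are good and approachability fails. Jakob and Poveda \cite{JP} made approachability fail at a prescribed cofinality from one supercompact cardinal. These constructions use Prikry-type forcings built from special ideals, and the results they announce do not concern squares below $\aleph_\omega$.

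Several other ingredients are classical. Fixing one reflection point by the pigeonhole principle and then applying a small forcing is the method of Shelah's original failure of approachability \cite{Shelah79}. The game in Lemma~\ref{namba} is the usual one for Namba forcing; see \cite{Namba,RS,CM}. Singularizing the cardinals $\delta_n$ with a sequence of small subsets follows the shape of the Gitik--Sharon forcing \cite{GS}. The compatibility of partial squares with supercompactness goes back to Baumgartner; see \cite{FM}. Avoiding the coherence requirement by changing cofinalities to $\omega$ is the key device of \cite{CFM03}, and Hayut and Magidor \cite{HM} complete a partial weak square by $\omega$-sequences after a collapse. Square clubs along an exact upper bound were studied in \cite{CFM04}. Our self-coding points resemble Pereira's tree-like scales (see \cite{AB}), in which each value of a function determines the earlier ones.

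To our knowledge, what is new here is the criterion in Lemma~\ref{coding} and the order of the construction. Levine and Mildenberger locate the obstacle to $\CH$ in the problem of iterating Laver-style Namba forcing without adding reals. That problem does not arise above, because Namba forcing is used only twice.

\end{document}
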